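\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ab}{\mathfrak{A}}
\newcommand{\VV}{\mathfrak{V}}
\DeclareMathOperator{\Cl}{Cl}

\title{Groups with the same algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two groups in a variety are geometrically equivalent if every system of equations has the same consequences in both, and automorphically equivalent if this is so up to an automorphism of the category of finitely generated free groups of the variety. Tsurkov conjectured that these notions agree in every variety of groups. We show that they agree in varieties of $p$-groups of class at most $p$, and that for every odd prime $p$ they differ in a metabelian variety of $p$-groups of class $p+1$. We also show that every automorphism of the category of finitely generated free solvable groups of a given derived length is inner, which answers a question of Plotkin. The same holds for all polynilpotent varieties, and for the variety of abelian-by-$\VV$ groups whatever the variety $\VV$ is.
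\end{abstract}

\section{Introduction}

A group can carry a second group operation that is defined by a word in the first one. The word $yx$ always provides one, and in a nilpotent group of class two so does $xy[x,y]^m$ for any integer $m$. Often the new group is just the old one with its elements renamed: inversion is an isomorphism between a group and its opposite, and in the second example the map $x\mapsto x^{2m+1}$ is an isomorphism whenever it is bijective.

Whether anything beyond such a renaming can happen is a basic question in Plotkin's universal algebraic geometry~\cite{plotkin:same}, where one compares groups $H_1,H_2$ in a variety $\Theta$ by solving equations in them. The groups are \emph{geometrically equivalent} if each system of equations in finitely many variables has the same consequences in $H_1$ as in $H_2$. They are \emph{automorphically equivalent} if this holds after a change of coordinates, that is, up to an automorphism of the category $\Theta^0$ of finitely generated free groups of $\Theta$. Every such automorphism comes from a word that defines a new group operation~\cite{plotkinzhitomirski}. If it is \emph{inner}, meaning isomorphic to the identity functor, then it relates only groups that were geometrically equivalent to begin with.

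All automorphisms of $\Theta^0$ are known to be inner when $\Theta$ consists of all groups or all abelian groups~\cite{mpp,plotkinzhitomirski}, or of all nilpotent groups of class at most $c$~\cite{tsurkov:nilpotent}. Plotkin asked whether this remains true for metabelian and solvable groups~\cite[Problem 15.76]{kourovka}. Barbosa Fernandes and Tsurkov~\cite{fernandestsurkov} found a non-inner automorphism for the variety of metabelian groups of class at most four and exponent dividing four, but this did not lead to groups that separate the two equivalences. Tsurkov then conjectured that the two equivalences coincide in every variety of groups~\cite[Conjecture 8.2]{tsurkov:categories}.

In this work we disprove the conjecture and find, for each odd prime, the nilpotency class at which it first fails. Theorem~\ref{thm:smallclass} shows that it holds in all varieties of $p$-groups of class at most $p$. Theorem~\ref{thm:counterexample} exhibits, for each odd $p$, a list of $p$ finite metabelian $p$-groups of class $p+1$ that generate the same variety and are automorphically equivalent in it, although no two of them are geometrically equivalent. The automorphisms involved come from the words $xy[x,y]^m$ with $m$ divisible by $p$. Our variety is a join of two subvarieties, and on each of them the automorphism is inner, but the renamings are given by different power maps. The examples are built so that they record this difference.

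We conclude with two results that rule out non-inner automorphisms. Theorem~\ref{thm:product} shows that $xy$ and $yx$ are the only words defining a group operation on all abelian-by-$\VV$ groups, where $\VV$ is any nontrivial variety. This answers Plotkin's question positively for every derived length. Theorem~\ref{thm:torsionfree} extends the result of~\cite{tsurkov:nilpotent} to all varieties whose free group of rank two is residually torsion-free nilpotent.

\section{Background}

\subsection{Geometric and automorphic equivalence}

General accounts of this material can be found in~\cite{plotkin:same,tsurkov:categories}; we need it only for groups. We write $[x,y]=xyx^{-1}y^{-1}$, denote the terms of the lower central series of $H$ by $\gamma_d(H)$, and put $H'=\gamma_2(H)$.

Throughout, $\Theta$ is a nontrivial variety of groups. The category $\Theta^0$ is the full subcategory of $\Theta$ on the free groups of $\Theta$ whose bases are finite subsets of a fixed countably infinite set, and $F_n$ denotes such a group of rank $n$. The rank is an invariant, as one sees by counting homomorphisms into a cyclic group of prime order in $\Theta$.

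We say that a group is \emph{residually $H$} if its homomorphisms into $H$ separate its elements. For $H\in\Theta$ and $F\in\Theta^0$, let $\Cl_H(F)$ be the set of normal subgroups $N$ of $F$ such that $F/N$ is residually $H$. These are the systems of equations that contain all of their consequences in $H$.

\begin{definition}[\cite{plotkin:same}, see also {\cite[Section 1]{fernandestsurkov}}]\label{def:equivalences}
Two groups $H_1,H_2\in\Theta$ are
\begin{itemize}
\item \emph{geometrically equivalent} if $\Cl_{H_1}(F)=\Cl_{H_2}(F)$ for all $F\in\Theta^0$;
\item \emph{automorphically equivalent} if there are an automorphism $\Phi$ of $\Theta^0$ and bijections $\alpha_F\colon\Cl_{H_1}(F)\to\Cl_{H_2}(\Phi F)$ with the following property: for $N\in\Cl_{H_1}(F)$, two morphisms $\mu,\nu\colon E\rightrightarrows F$ of $\Theta^0$ agree modulo $N$ iff $\Phi\mu$ and $\Phi\nu$ agree modulo $\alpha_F(N)$.
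\end{itemize}
\end{definition}

Thus $H_1$ and $H_2$ are geometrically equivalent iff the same finitely generated groups are residually $H_1$ and residually $H_2$. Taking $\Phi$ to be the identity shows that geometric equivalence implies automorphic equivalence.

\subsection{Group words}

\begin{definition}
A word $w(x,y)$ is a \emph{group word} of $\Theta$ if $x\circ y=w(x,y)$ is a group operation on every $H\in\Theta$. We denote the resulting group by $H_w$, and identify two words if they are equal in $F_2$.
\end{definition}

As $w(1,1)=1$, the neutral element of $H_w$ is $1$. For commuting $x$ and $y$ we therefore get $w(x,y)=w(x,1)w(1,y)=xy$. In particular, abelian subgroups, powers and inverses are unchanged in $H_w$, and $w(x,y)\equiv xy$ modulo $H'$. Being a group word amounts to associativity together with the laws $w(x,1)=x=w(1,x)$, so it can be checked on any class of groups generating $\Theta$.

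Every homomorphism $H\to K$ is also a homomorphism $H_w\to K_w$, and the construction $H\mapsto H_w$ preserves subgroups, products and quotients. A normal subgroup of $H$ is normal in $H_w$ and has the same cosets there.

\begin{example}\label{ex:words}
The following examples are classical.
\begin{itemize}
\item The only group words of the variety of all groups are $xy$ and $yx$~\cite{neumann}.
\item For groups of class at most two, $w_m(x,y)=xy[x,y]^m$ is a group word, see~\cite{hulanicki}. Put $k=2m+1$. The commutator of $x$ and $y$ for the new operation is $[x,y]^k$, and the formula $(xy)^k=x^ky^k[x,y]^{-k(k-1)/2}$ gives
\[w_m(x,y)^k=x^ky^k.\]
\end{itemize}
\end{example}

The next proposition is a form of the method of verbal operations of Plotkin and Zhitomirski~\cite{plotkinzhitomirski} and Tsurkov~\cite{tsurkov:automorphic}. We include a proof of the version that we use.

\begin{proposition}\label{prop:verbal}
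Let $\Theta$ be a nontrivial variety of groups.
\begin{enumerate}[label=(\roman*)]
\item For every automorphism $\Phi$ of $\Theta^0$ there are a group word $w$ and isomorphisms $\eta_F\colon F_w\to\Phi F$ that are natural in $F$. Moreover, $F_w$ is free in $\Theta$ on the basis of $F$.
\item If the word in (i) satisfies $K_w\cong K$ for every finitely generated $K\in\Theta$, then groups that are automorphically equivalent via $\Phi$ are geometrically equivalent.
\item Let $w$ and $w'$ be group words such that $H\mapsto H_w$ and $H\mapsto H_{w'}$ send $\Theta$ to itself and are mutually inverse. Then every $H\in\Theta$ is automorphically equivalent to $H_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The group $F_n$ is the coproduct of $n$ copies of $F_1$, and $\Phi$ preserves coproducts. If $\Phi F_1$ has rank $d$, then $\Phi F_n$ has rank $nd$, so $d=1$ since $\Phi$ is surjective on objects. Let $e$ be a free generator of $\Phi F_1$. For $g\in F$, let $\hat g\colon F_1\to F$ send the generator to $g$, and put $\eta_F(g)=\Phi(\hat g)(e)$. This defines natural bijections $F\to\Phi F$, and they send bases to bases as $\Phi$ preserves coproducts.

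Let $x,y$ be the basis of $F_2$, and define $w\in F_2$ by $\eta_{F_2}(w)=\eta_{F_2}(x)\eta_{F_2}(y)$. Naturality along the map $F_2\to F$ sending $x,y$ to $g,h$ gives $\eta_F(w(g,h))=\eta_F(g)\eta_F(h)$. Hence $F_w$ is a group and $\eta_F$ is an isomorphism $F_w\to\Phi F$.

(ii) Let $H_1$ and $H_2$ be automorphically equivalent via $\Phi$, and let $N\in\Cl_{H_1}(F)$. Taking $E=F_1$ in Definition~\ref{def:equivalences} shows that $g\equiv h$ modulo $N$ iff $\eta_F(g)\equiv\eta_F(h)$ modulo $\alpha_F(N)$. Therefore
\[\Phi F/\alpha_F(N)\cong(F/N)_w\cong F/N.\]
As $\Phi$ and the maps $\alpha_F$ are bijective, the same finitely generated groups are residually $H_1$ and residually $H_2$.

(iii) The functor $H\mapsto H_w$ is an automorphism of the category $\Theta$ that does not change underlying sets and functions. Hence $F_w$ is free on the basis of $F$, and there is an isomorphism $\eta_F\colon F_w\to F$ fixing that basis. Setting $\Phi F=F$ and $\Phi\mu=\eta_F\mu\eta_E^{-1}$ for $\mu\colon E\to F$ defines an automorphism of $\Theta^0$. The homomorphisms $F\to H_w$ are exactly the maps $f\eta_F^{-1}$ where $f\colon F\to H$ is a homomorphism, so $\alpha_F(N)=\eta_F(N)$ is a bijection $\Cl_H(F)\to\Cl_{H_w}(F)$. It has the required property because $N$ has the same cosets in $F$ and in $F_w$.
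\end{proof}

\section{Automorphic equivalence in varieties of $p$-groups}

In this section we compare the two equivalences for nilpotent varieties of $p$-groups, starting with the range in which they agree. We will examine a group word one term of the lower central series at a time, much as one does for formal group laws~\cite{lazard}. Each step is an instance of the following lemma.

\begin{lemma}\label{lem:cocycle}
Let $w$ be a group word of $\Theta$, put $c(x,y)=(xy)^{-1}w(x,y)$, and let $H\in\Theta$ be finitely generated. Assume that on $H$ the value $c(x,y)$ is central, depends only on the cosets $xH'$ and $yH'$, and satisfies $c(x^n,y^n)=c(x,y)^{n^d}$ for some fixed $d\geq3$ and all $n\geq1$. Then the following hold for all $x,y\in H$ and $n\geq1$.
\begin{enumerate}[label=(\roman*)]
\item $\bigl(c(x,y)c(y,x)^{-1}\bigr)^{n^d-n^2}=1$.
\item If $c$ is symmetric on $H$, then $c(x,y)^{n^d-n}=1$ and $H_w\cong H$.
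\end{enumerate}
\end{lemma}

\begin{proof}
Write $H/H'$ and the center $C$ of $H$ additively. The values of $c$ lie in $H'\cap C$, so associativity of $w$ says that $c$ is a normalized $2$-cocycle on $H/H'$ with values in $C$. Let $E$ be the corresponding central extension of $H/H'$ by $C$, with its canonical section $\sigma$. The function $c(x,y)-c(y,x)$ is the commutator pairing of $E$, so it is biadditive. Replacing $x,y$ by $nx,ny$ therefore multiplies it both by $n^2$ and by $n^d$, which gives (i).

If $c$ is symmetric, then $E$ is abelian and $c(x,y)=\sigma(x)+\sigma(y)-\sigma(x+y)$. As $c$ vanishes on commuting elements of $H$, the section $\sigma$ is additive on every cyclic subgroup of $H/H'$. Hence $c(nx,ny)=nc(x,y)$, which proves the first half of (ii). Moreover, $H/H'$ is a direct sum of cyclic groups, so $E$ has an additive section $\sigma_0$. The function $e=\sigma-\sigma_0\colon H/H'\to C$ satisfies $c(x,y)=e(x)+e(y)-e(x+y)$, and therefore $x\mapsto x\,e(xH')$ is a homomorphism $H_w\to H$. If we choose $\sigma_0$ to agree with $\sigma$ on the cyclic summands, then $e$ takes values in the subgroup generated by the values of $c$, and hence in $H'$. Our homomorphism is then the identity on $H'$ and on $H/H'$, so it is bijective.
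\end{proof}

The assumptions of the lemma hold whenever $H$ has class at most $d$ and $c\in\gamma_d(F_2)$, since commutators of weight $d$ in such a group are central and multiplicative in each entry.

\begin{theorem}\label{thm:smallclass}
Let $p$ be a prime, and let $\Theta$ be a variety of $p$-power exponent and of nilpotency class at most $p$. Then automorphically equivalent groups in $\Theta$ are geometrically equivalent.
\end{theorem}

\begin{proof}
Let $w$ come from an automorphism of $\Theta^0$ as in Proposition~\ref{prop:verbal}(i). By part (ii) of that proposition, it is enough to show that $K_w\cong K$ for every finitely generated $K\in\Theta$. If $\Theta$ is abelian then $w=xy$, so assume that it is not.

The group $F=F_2$ is a finite $p$-group, and $w\equiv w_m$ modulo $\gamma_3(F)$ for some $m$. We claim that $k=2m+1$ is prime to $p$. If not, then by Example~\ref{ex:words} the word $w$ defines an abelian operation on $F/(F')^p\gamma_3(F)$. This quotient is larger than $F/F'$, contradicting $F_w\cong F$.

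Let $k'$ be inverse to $k$ modulo the exponent of $\Theta$, and put $\tilde w(x,y)=w(x^{k'},y^{k'})^k$. Then $\tilde w$ is a group word and $x\mapsto x^k$ is an isomorphism $K_w\to K_{\tilde w}$. By Example~\ref{ex:words} we have $\tilde w\equiv xy$ modulo $\gamma_3(F)$. We may thus assume that $c=(xy)^{-1}w$ lies in $\gamma_3(F)$, which finishes the proof if $p=2$.

Let $p$ be odd, and let $n$ be a primitive root modulo $p$. Suppose that $c\in\gamma_d(F)$ with $3\leq d<p$. Both $n^d-n^2$ and $n^d-n$ are prime to $p$, so Lemma~\ref{lem:cocycle} applied to $F/\gamma_{d+1}(F)$ shows that $c\in\gamma_{d+1}(F)$. Hence $c\in\gamma_p(F)$. Now apply the lemma to $K$ with $d=p$. As $n^p-n^2$ is prime to $p$, part (i) shows that $c$ is symmetric on $K$, and part (ii) gives $K_w\cong K$.
\end{proof}

We now construct the examples of class $p+1$. Finite groups that have the same term operations without being isomorphic are known to exist, see~\cite{kearnesszendrei}. We need more than this, since non-isomorphic finite groups are often geometrically equivalent: it is enough that each embeds in a power of the other. To prevent this, we glue two modules along their socles.

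Fix an odd prime $p$ and an integer $\varepsilon$ that is not a square modulo $p$. Let $\OO=\Z[\theta]$ where $\theta^2=\varepsilon$. Then $\FF=\OO/p\OO$ is the field with $p^2$ elements, and $\theta^p=-\theta$ in $\FF$. Put
\[V=\FF[u]/(u^{p+1}),\qquad A=\OO/p^6\OO,\qquad B=(V\oplus A)/\{(\xi u^p,-p^5\xi)\mid\xi\in\FF\}.\]
We regard $V$ and $A$ as subgroups of the additive group $B$. They intersect in $Z=u^pV=p^5A$, and
\begin{equation}\label{eq:B}
\{b\in B\mid pb=0\}=V,\qquad pB=pA.
\end{equation}
Let $T=\langle s\rangle\times\langle t\rangle$ where $s$ and $t$ have order $p^3$, and let $\lambda\colon T\to\OO/p^3\OO$ be the isomorphism $s^it^j\mapsto i+j\theta$.

\begin{definition}
For an integer $k\equiv1\pmod p$, let $G_k=B\rtimes T$, where
\begin{itemize}
\item $s$ and $t$ act on $V$ as multiplication by $1+u$ and $1+\theta u$ respectively;
\item $\sigma\in T$ acts on $A$ as multiplication by $1+kp^3\lambda(\sigma)$.
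\end{itemize}
\end{definition}

Both actions are trivial on $Z$, so together they define an action on $B$. Note that $T^{p^2}$ acts trivially on $V$ and that $T$ acts faithfully on $A$. The group $G_k$ is metabelian of order $p^{2p+18}$, and it depends only on $k$ modulo $p^3$. From now on, $k$ and $l$ denote integers congruent to $1$ modulo $p$.

\begin{lemma}\label{lem:automorphic}
The groups $G_k$ all generate the same variety $\Theta$, and any two of them are automorphically equivalent in $\Theta$.
\end{lemma}

\begin{proof}
Consider the subgroups $X=V\rtimes T$ and $Y_k=A\rtimes T$ of $G_k$. The first does not depend on $k$, and the second is isomorphic to $Y=Y_1$ because $\sigma\mapsto\sigma^k$ is an automorphism of $T$. The group $G_k$ is a quotient of $(V\oplus A)\rtimes T$, which is a subgroup of $X\times Y_k$. Hence $G_k$ generates the same variety $\Theta$ as $X$ and $Y$ together.

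Let $m$ be a multiple of $p$. As $X'$ has exponent $p$, we have $X_{w_m}=X$. As $Y$ has class two, Example~\ref{ex:words} shows that $Y_{w_m}$ is a group isomorphic to $Y$. Hence $w_m$ is a group word of $\Theta$, and $H\mapsto H_{w_m}$ sends $\Theta$ to itself because it preserves subgroups, products and quotients. If $m'$ is another multiple of $p$, then
\[(H_{w_m})_{w_{m'}}=H_{w_{m+m'+2mm'}}\]
for all $H\in\Theta$, since this is a law and it holds in $X$ and in $Y$. We can choose $m'$ so that $p^3$ divides $m+m'+2mm'$, and then the right hand side is $H$, as $X'$ and $Y'$ have exponents dividing $p^3$. By Proposition~\ref{prop:verbal}(iii), every $H\in\Theta$ is automorphically equivalent to $H_{w_m}$.

Finally, consider $(G_k)_{w_m}$. The abelian subgroups $B$ and $T$ are unchanged, and the group is still their semidirect product. The action of $T$ on $V$ is computed inside $X$, so it is unchanged. The action on $A$ is computed inside $Y_k$, where commutators get raised to the power $2m+1$. Hence $(G_k)_{w_m}\cong G_{(2m+1)k}$. Given $l$, there is a multiple $m$ of $p$ with $(2m+1)k\equiv l\pmod{p^3}$, so $G_k$ and $G_l$ are automorphically equivalent.
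\end{proof}

To tell the groups apart geometrically, we first reduce from arbitrary homomorphisms to isomorphisms.

\begin{lemma}\label{lem:homomorphisms}
The groups $G_k$ have class $p+1$. A homomorphism $f\colon G_k\to G_l$ either is trivial on $Z$ or is an isomorphism.
\end{lemma}

\begin{proof}
Write an element as $g=b\sigma$, with $b=v+a\in V+A$ and $\sigma\in T$. Let $\pi(g)\in\FF$ be the constant term of $v$, and let $\tau(g)\in\FF$ be the reduction of $\lambda(\sigma)$ modulo $p$. We have
\[[b_1\sigma_1,b_0\sigma_0]=(\sigma_1-1)b_0-(\sigma_0-1)b_1.\]
A product of two operators of the form $\sigma-1$ kills $A$, while on $V$ the operator $\sigma-1$ is multiplication by $\tau(\sigma)u$ plus terms of higher degree. Therefore
\begin{equation}\label{eq:commutator}
[g_p,[\dots,[g_2,[g_1,g_0]]\dots]]=\tau(g_p)\cdots\tau(g_2)\bigl(\tau(g_1)\pi(g_0)-\tau(g_0)\pi(g_1)\bigr)u^p.
\end{equation}
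Thus $\gamma_{p+1}(G_k)=Z$. This subgroup is central, so the class is $p+1$.

It follows that $f(\xi u^p)=\zeta(\xi)u^p$ for an additive map $\zeta\colon\FF\to\FF$. Assume that $\zeta\neq0$. Take $g_0=\xi\in\FF\subseteq V$ and $g_1=\dots=g_{p-1}=s$ in~\eqref{eq:commutator}. The commutator is $\xi u^p$ if $g_p=s$, and it is $\theta\xi u^p$ if $g_p=t$. Applying $f$ and using~\eqref{eq:commutator} in $G_l$, we find that
\[\zeta(\xi)=\tau(f(s))\,\omega(\xi),\qquad\zeta(\theta\xi)=\tau(f(t))\,\omega(\xi)\]
for some function $\omega\colon\FF\to\FF$. As $\zeta\neq0$, we have $\tau(f(s))\neq0$, so the kernel of $\zeta$ is closed under multiplication by $\theta$. It is then a proper ideal of $\FF$, and so $f$ is injective on $Z$.

If $\ker f$ were nontrivial, it would contain a central element of $G_k$ of order $p$. Such an element lies in $B$ because $T$ acts faithfully, hence in $V$ by~\eqref{eq:B}, and hence in $Z$ because it is fixed by $s$. So $f$ is injective, and it is bijective since $|G_k|=|G_l|$.
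\end{proof}

An isomorphism might not preserve $B$, but the next lemma limits where it can send $B$.

\begin{lemma}\label{lem:abelian}
Every abelian subgroup $E$ of $G_l$ with $|E|=|B|$ satisfies $V\subseteq E\subseteq B\rtimes T^{p^2}$.
\end{lemma}

\begin{proof}
Let $S$ be the image of $E$ in $T$. If $S$ is trivial, then $E=B$. Otherwise, let $i\in\{0,1,2\}$ be maximal with $S\subseteq T^{p^i}$, and take any $\sigma\in S\setminus T^{p^{i+1}}$. Then $(\sigma-1)A=p^{3+i}A$, and $E\cap B$ lies in the subgroup $C_B(\sigma)$ of elements fixed by $\sigma$. Hence
\[p^{6-2i}\geq|S|=|B:E\cap B|\geq|B:C_B(\sigma)|=|(\sigma-1)B|\geq|(\sigma-1)A|=p^{6-2i}.\]
Equality holds throughout. Thus $S=T^{p^i}$, and every $\sigma\in T^{p^i}\setminus T^{p^{i+1}}$ satisfies
\[C_B(\sigma)=E\cap B,\qquad(\sigma-1)B\subseteq A.\]
The inclusion rules out $i=0$, since $(s-1)V$ contains $u\notin A$. To rule out $i=1$, let $b\in B$ be the class of $(1,-p)\in V\oplus A$. Then
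\[(s^p-1)b=u^p-lp^5=0,\qquad(t^p-1)b=\theta^pu^p-lp^5\theta=-2\theta u^p\neq0,\]
so that $C_B(s^p)\neq C_B(t^p)$. Hence $i=2$. As $T^{p^2}$ acts trivially on $V$, we get $V\subseteq C_B(\sigma)\subseteq E$.
\end{proof}

We will apply the following observation to both of the modules that make up $B$.

\begin{lemma}\label{lem:sign}
Let $R$ be a commutative local $\OO$-algebra with residue field $\FF$, and let $\phi$ be an automorphism of its additive group. If $r,r',r''\in R$ satisfy $\phi(rv)=r'\phi(v)$ and $\phi(\theta rv)=r''\phi(v)$ for all $v\in R$, then $r''=\pm\theta r'$.
\end{lemma}

\begin{proof}
Put $\phi_\pm(v)=\frac12\bigl(\phi(v)\pm\theta^{-1}\phi(\theta v)\bigr)$. Both maps satisfy the two equations assumed of $\phi$, and $\phi_\pm(\theta v)=\pm\theta\phi_\pm(v)$ because $\theta^2$ is an integer. Hence $(r''\mp\theta r')\phi_\pm(v)=0$ for all $v$. As $\phi=\phi_++\phi_-$ is surjective and $R$ is local, one of $\phi_+$ and $\phi_-$ takes a value that is a unit.
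\end{proof}

\begin{theorem}\label{thm:counterexample}
Let $p$ be an odd prime. The $p$ groups $G_1,G_{1+p},\dots,G_{1+(p-1)p}$ are finite metabelian $p$-groups of class $p+1$, and
\begin{enumerate}[label=(\roman*)]
\item they all generate the same variety $\Theta$;
\item any two of them are automorphically equivalent in $\Theta$;
\item none of them is residually another one, so that no two are geometrically equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:automorphic} and~\ref{lem:homomorphisms}, it remains to show that an isomorphism $f\colon G_k\to G_l$ can exist only if $k\equiv l\pmod{p^2}$. Write $k\equiv\kappa l\pmod{p^2}$ with $\kappa=1+jp$, so that our goal is to show that $p$ divides $j$.

We first check that $f$ preserves $V$ and $pA$. By Lemma~\ref{lem:abelian} we have $V\subseteq f(B)\subseteq B\rtimes T^{p^2}$. By~\eqref{eq:B}, the elements of order dividing $p$ in $f(B)$ form the subgroup $f(V)$. Hence $V\subseteq f(V)$, and so $f(V)=V$. For $b\in B$ and $\delta\in T^{p^2}$ we have $(\delta-1)b\in Z$, so that
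\[(b\delta)^p=(1+\delta+\dots+\delta^{p-1})b=pb+\binom p2(\delta-1)b=pb.\]
Hence $f(pB)\subseteq pB$, and so $f(pA)=pA$.

Let $\sigma$ and $\rho$ be the images of $f(s)$ and $f(t)$ in $T$. On both $V$ and $pA$, the map $f$ carries the actions of $s$ and $t$ in $G_k$ to those of $\sigma$ and $\rho$ in $G_l$. Identifying $pA$ with $R=\OO/p^5\OO$, we obtain
\[f(kp^3v)=lp^3\lambda(\sigma)f(v),\qquad f(\theta kp^3v)=lp^3\lambda(\rho)f(v)\]
for all $v\in R$. As $f$ is additive and surjective, the first equation gives $\lambda(\sigma)\equiv\kappa\pmod{p^2}$. Lemma~\ref{lem:sign} then gives $\lambda(\rho)\equiv\pm\kappa\theta\pmod{p^2}$.

We now turn to $R=V$, on which $T^{p^2}$ acts trivially. By the previous paragraph, $\sigma$ acts as multiplication by
\[(1+u)^\kappa=1+u+ju^p,\]
and $\rho$ acts as multiplication by $(1+\theta u)^{\kappa}$ or by $(1+\theta u)^{-\kappa}$. On the other hand, Lemma~\ref{lem:sign} with $r=u$ shows that $\rho$ acts as multiplication by
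\begin{equation}\label{eq:rho}
1\pm\theta(u+ju^p).
\end{equation}
As $p>2$, the coefficient of $u^2$ is $0$ in~\eqref{eq:rho} and $\theta^2$ in $(1+\theta u)^{-\kappa}$. So~\eqref{eq:rho} must equal
\[(1+\theta u)^\kappa=1+\theta u+j\theta^pu^p=1+\theta u-j\theta u^p.\]
The coefficient of $u$ shows that the sign in~\eqref{eq:rho} is positive, and the coefficient of $u^p$ then gives $2j\theta=0$ in $\FF$. Hence $p$ divides $j$, as desired.
\end{proof}

\begin{remark}
The two halves of this proof correspond to the two subvarieties generated by $X$ and $Y$. For $p\mid m$, the identity is an isomorphism $X_{w_m}\to X$, while the isomorphism $Y_{w_m}\to Y$ is the power map with exponent $2m+1$. The module $pA$ forces an isomorphism $(G_k)_{w_m}\to G_k$ to follow this power map on $s$ modulo $T^{p^2}$. The module $V$ is just long enough to notice this, since $p$-th powers in $T$ first act on it in degree $u^p$.
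\end{remark}

Theorems~\ref{thm:smallclass} and~\ref{thm:counterexample} show that for odd $p$, the least class of a variety of $p$-groups in which the two equivalences differ is exactly $p+1$. Our construction uses the assumption that $p$ is odd in several places, and we leave open the corresponding question for $p=2$. In particular, we do not know whether the two equivalences differ in the variety studied in~\cite{fernandestsurkov}.

\section{Varieties with only inner automorphisms}

The variety in Theorem~\ref{thm:counterexample} consists of metabelian groups, so one might expect non-inner automorphisms for the variety of all metabelian groups as well. In this section we show that there are none, as a special case of a result on product varieties. For a variety $\VV$, let $\Ab\VV$ be the variety of groups that have an abelian normal subgroup with quotient in $\VV$.

We recall what we need about Fox derivatives~\cite{fox}. For a word $w(x,y)$ and elements $a,b$ of a group $Q$, let $D_1(a,b),D_2(a,b)\in\Z Q$ be the values of $\partial w/\partial x$ and $\partial w/\partial y$ at $(a,b)$. They are characterized by the equation
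\begin{equation}\label{eq:fox}
w\bigl((m,a),(n,b)\bigr)=\bigl(D_1(a,b)m+D_2(a,b)n,\ w(a,b)\bigr)
\end{equation}
in $\Z Q\rtimes Q$, and they satisfy the fundamental formula
\begin{equation}\label{eq:fundamental}
D_1(a,b)(a-1)+D_2(a,b)(b-1)=w(a,b)-1.
\end{equation}
By the embedding theorem of Magnus~\cite{magnus}, two words are equal in the free group of rank two of $\Ab\VV$ iff they have the same Fox derivatives at the basis $a,b$ of the free group of rank two of $\VV$.

\begin{theorem}\label{thm:product}
Let $\VV$ be a nontrivial variety of groups and let $\Theta=\Ab\VV$. Then the only group words of $\Theta$ are $xy$ and $yx$. Consequently, every automorphism of $\Theta^0$ is inner, and automorphically equivalent groups in $\Theta$ are geometrically equivalent.
\end{theorem}

\begin{proof}
The consequences follow from Proposition~\ref{prop:verbal}, since inversion is a natural isomorphism between a group and its opposite. So let $w$ be a group word, and write $a\circ b=w(a,b)$. For $Q\in\VV$, the group $\Z Q\rtimes Q$ lies in $\Theta$. By~\eqref{eq:fox}, associativity of $w$ on this group gives, for all $a,b,c\in Q$,
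\begin{align*}
D_1(a\circ b,c)D_1(a,b)&=D_1(a,b\circ c),\\
D_1(a\circ b,c)D_2(a,b)&=D_2(a,b\circ c)D_1(b,c),\\
D_2(a\circ b,c)&=D_2(a,b\circ c)D_2(b,c).
\end{align*}
Let $C=\langle z\rangle$ be the free group of rank one of $\VV$, which is a nontrivial cyclic group. Put $g=D_1(1,z)$ and $h=D_2(z,1)$ in $\Z C$, and write $g(a)$ for the image of $g$ under $z\mapsto a$, and similarly for other elements of $\Z C$. Since $w=xy$ on the abelian group $\Z$, we have $g(1)=h(1)=1$. Setting $a=1$ in the first equation, $b=1$ in the second and $c=1$ in the third, and renaming variables, we get
\begin{equation}\label{eq:gh}
\begin{gathered}
D_1(a,b)g(a)=g(a\circ b),\qquad D_2(a,b)h(b)=h(a\circ b),\\
D_1(a,b)h(a)=D_2(a,b)g(b).
\end{gathered}
\end{equation}
Taking $a$ and $b$ to be mutually inverse generators of $C$ shows that $g$ and $h$ are units of $\Z C$.

We determine $g$ and $h$ by working in $Q=C\times C$, with $a=(z,1)$ and $b=(1,z)$, so that $a\circ b=ab$. By~\eqref{eq:gh}, the unit $e=hg^{-1}$ satisfies $e(ab)=e(a)e(b)$. Comparing coefficients shows that $e$ has only one nonzero coefficient, which equals $1$. Thus $h=z^kg$ for some integer $k$. Put $q=g^{-1}(z-1)$. Substituting~\eqref{eq:gh} into~\eqref{eq:fundamental} and dividing by $g(ab)$ gives
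\[q(a)+a^kq(b)=q(ab).\]
For $y\in C\setminus\{1,z^k\}$, the element $(y,y)$ does not occur on the left, so $y$ does not occur in $q$. As $q(1)=0$, we get $q=r(z^k-1)$ for some integer $r$, that is,
\begin{equation}\label{eq:z}
z-1=r\,g\,(z^k-1).
\end{equation}
Then $r$ divides the coefficients of $z-1\neq0$, so $r=\pm1$. Let $I$ be the augmentation ideal of $\Z C$. Reading~\eqref{eq:z} in $I/I^2\cong C$ and using $g(1)=1$, we find that $z=z^{rk}$, so $z^k=z^r$. Now~\eqref{eq:z} says that $(g-1)(z-1)=0$ if $r=1$, and that $(g-z)(z-1)=0$ if $r=-1$. An element of $I$ that is killed by $z-1$ has all of its coefficients equal and summing to zero, so it vanishes. Hence $(g,h)=(1,z)$ or $(g,h)=(z,1)$.

Finally, let $Q$ be the free group of $\VV$ on $a,b$. If $(g,h)=(1,z)$, then~\eqref{eq:gh} gives $D_1(a,b)=1$ and $D_2(a,b)b=a\circ b$, and~\eqref{eq:fundamental} reduces to $D_2(a,b)=a$. These are the Fox derivatives of $xy$, so $w=xy$ by Magnus' theorem. If $(g,h)=(z,1)$, the same argument gives $D_2(a,b)=1$ and $D_1(a,b)=b$, so that $w=yx$.
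\end{proof}

When $\VV$ is the variety of all groups, this recovers the first item of Example~\ref{ex:words}. When $\VV$ is the variety of solvable groups of derived length at most $d-1$, it answers Plotkin's question.

\begin{corollary}\label{cor:solvable}
Let $d\geq2$ and let $\Theta$ be the variety of solvable groups of derived length at most $d$. Then every automorphism of $\Theta^0$ is inner.
\end{corollary}

\begin{example}
Theorem~\ref{thm:product} fails if one bounds the exponent of the abelian normal subgroup. Let $\Theta$ consist of the groups whose derived subgroup is abelian of exponent dividing $6$, and let $w=[y,x]^4xy$. The variety $\Theta$ is generated by the two subvarieties in which this exponent divides $2$ and $3$ respectively, and $w$ equals $xy$ in the first and $yx$ in the second. So $H\mapsto H_w$ is an involution of $\Theta$, and it induces an automorphism of $\Theta^0$ as in the proof of Proposition~\ref{prop:verbal}(iii). By the Yoneda lemma, a natural isomorphism $F_w\to F$ would be a power map, with exponent $\pm1$ as it is bijective on $\Z$. This would force $w$ to be $xy$ or $yx$ on all of $\Theta$, so the automorphism is not inner.
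\end{example}

We finish with a second class of varieties. Here there may be other group words, as Example~\ref{ex:words} shows, but they do not come from automorphisms.

\begin{theorem}\label{thm:torsionfree}
If the free group of rank two of $\Theta$ is residually torsion-free nilpotent, then every automorphism of $\Theta^0$ is inner, and automorphically equivalent groups in $\Theta$ are geometrically equivalent.
\end{theorem}

\begin{proof}
Let $w$ be as in Proposition~\ref{prop:verbal}(i). As before, it is enough to show that $w$ is $xy$ or $yx$, and we may assume that $\Theta$ is not abelian. Let $F=F_2$, and let $N_d$ be the preimage in $F$ of the torsion subgroup of $F/\gamma_d(F)$. By assumption, the subgroups $N_d$ intersect trivially.

As $F$ is torsion-free, $\Theta$ contains $\Z$ and $F/F'\cong\Z^2$. The cyclic group $F'/\gamma_3(F)$ is infinite, since otherwise every torsion-free nilpotent quotient of $F$ would be abelian. On $F/\gamma_3(F)$ we have $w=w_m$ for some $m$, and by Example~\ref{ex:words} the abelianization of $(F/\gamma_3(F))_w$ is $\Z^2\times\Z/(2m+1)$. This is a quotient of the two-generator group $F_w$, so $m$ is $0$ or $-1$. Replacing $w(x,y)$ by the group word $w(y,x)$ if necessary, we may assume that $c=(xy)^{-1}w$ lies in $N_3$.

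Suppose that $c\in N_d$ with $d\geq3$, and put $H=F/N_{d+1}$. Some positive power of $c$ lies in $\gamma_d(F)$, and hence has on $H$ the three properties assumed in Lemma~\ref{lem:cocycle}. Roots are unique in the torsion-free nilpotent group $H$, so $c$ has these properties too. The lemma with $n=2$ shows first that $c$ is symmetric on $H$ and then that it is trivial on $H$. Hence $c\in N_{d+1}$. By induction $c$ lies in every $N_d$, so $w=xy$.
\end{proof}

Free polynilpotent groups are residually torsion-free nilpotent~\cite{gruenberg,shmelkin}, so Theorem~\ref{thm:torsionfree} applies to every product $\mathfrak N_{c_1}\cdots\mathfrak N_{c_r}$, where $\mathfrak N_c$ is the variety of all nilpotent groups of class at most $c$. The case $r=1$ is the theorem of~\cite{tsurkov:nilpotent}, and the case $c_1=\dots=c_r=1$ gives a second proof of Corollary~\ref{cor:solvable}.

\begin{thebibliography}{99}

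\bibitem{fernandestsurkov}
R.~Barbosa Fernandes and A.~Tsurkov.
Automorphisms of the category of finitely generated free groups of the some subvariety of the variety of all groups.
arXiv:1909.05955, 2019.

\bibitem{fox}
R.~H. Fox.
Free differential calculus. I. Derivation in the free group ring.
\emph{Ann. of Math.}, 57:547--560, 1953.

\bibitem{gruenberg}
K.~W. Gruenberg.
Residual properties of infinite soluble groups.
\emph{Proc. London Math. Soc.}, 7:29--62, 1957.

\bibitem{hulanicki}
A.~Hulanicki and S.~\'Swierczkowski.
On group operations other than $xy$ or $yx$.
\emph{Publ. Math. Debrecen}, 9:142--148, 1962.

\bibitem{kearnesszendrei}
K.~A. Kearnes and \'A.~Szendrei.
Clones of finite groups.
\emph{Algebra Universalis}, 54:23--52, 2005.

\bibitem{kourovka}
E.~I. Khukhro and V.~D. Mazurov, editors.
\emph{Unsolved Problems in Group Theory: The Kourovka Notebook}.
arXiv:1401.0300.

\bibitem{lazard}
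M.~Lazard.
Lois de groupes et analyseurs.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 72:299--400, 1955.

\bibitem{magnus}
W.~Magnus.
On a theorem of Marshall Hall.
\emph{Ann. of Math.}, 40:764--768, 1939.

\bibitem{mpp}
G.~Mashevitzky, B.~Plotkin and E.~Plotkin.
Automorphisms of categories of free algebras of varieties.
\emph{Electron. Res. Announc. Amer. Math. Soc.}, 8:1--10, 2002.

\bibitem{neumann}
H.~Neumann.
On a question of Kert\'esz.
\emph{Publ. Math. Debrecen}, 8:75--78, 1961.

\bibitem{plotkin:same}
B.~Plotkin.
Algebras with the same (algebraic) geometry.
\emph{Proc. Steklov Inst. Math.}, 242:165--196, 2003.

\bibitem{plotkinzhitomirski}
B.~Plotkin and G.~Zhitomirski.
On automorphisms of categories of free algebras of some varieties.
\emph{J. Algebra}, 306:344--367, 2006.

\bibitem{shmelkin}
A.~L. Shmel'kin.
Free polynilpotent groups.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 28:91--122, 1964.

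\bibitem{tsurkov:automorphic}
A.~Tsurkov.
Automorphic equivalence of algebras.
\emph{Internat. J. Algebra Comput.}, 17:1263--1271, 2007.

\bibitem{tsurkov:nilpotent}
A.~Tsurkov.
Automorphisms of the category of the free nilpotent groups of the fixed class of nilpotency.
\emph{Internat. J. Algebra Comput.}, 17:1273--1281, 2007.

\bibitem{tsurkov:categories}
A.~Tsurkov.
Categories and functors of universal algebraic geometry. Automorphic equivalence of algebras.
arXiv:2602.01821, 2026.

\end{thebibliography}

\end{document}
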